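\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fr}[2]{{#1}\langle{#2}\rangle}
\newcommand{\ff}[2]{{#1}(\langle{#2}\rangle)}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Free fields via derivations]{Free fields in Malcev-Neumann series rings
via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Ferreira, Fornaroli and S\'anchez on
free fields of countable rank in Malcev-Neumann series rings. The generators
are supplied by Baire's theorem, and their freeness is obtained by
differentiating a system of linear equations. No specialization lemma and no
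result on polynomial or rational identities is used. The hypothesis of an
infinite centre turns out to be superfluous, and the rank can be raised to that
of the continuum.
\end{abstract}

\maketitle

\section*{Introduction}

Free fields have been known to occur in skew fields of series since Lewin
\cite{jL74} found them in the Malcev-Neumann series ring of a free group.
K.~Chiba \cite{kC03} later produced them in completions of discretely valued
skew fields, and his method was applied to series rings by Ferreira and
Fornaroli \cite{FF08} and by Ferreira, Fornaroli and S\'anchez \cite{FFS11}.
The main result of the last paper, \cite[Theorem~3.3]{FFS11}, says that the
series ring of a crossed product of an ordered group $G$ contains a free field
of countable rank whenever $G$ has a convex jump $(N,H)$ such that the skew
field generated by the crossed product of $H$ has an infinite centre and
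infinite dimension over it.

The only proof known to us goes through \cite[Theorem~1]{kC03}. There the full
matrices are inverted one after another, and each step calls on a
specialization lemma with values in a subnormal subgroup
\cite[Lemma~1]{kC03}. This refines Cohn's specialization lemma
\cite[Section~6.2]{pC95}, which in turn depends on the inertia theorem and on
Amitsur's theorem on generalized polynomial identities \cite{sA65}. Two further
results, \cite[Theorem~6.4.6]{pC95} and \cite[Lemma~9]{kC03}, are needed in
order to change the ground field.

The proof given here uses none of these results. It has two steps. In
Section~\ref{sec:der} we show, by linear algebra, that elements on which
derivations can take arbitrary values generate a free field. In
Section~\ref{sec:val} we show that generic elements of a complete skew field of
infinite dimension over its centre are of this kind: a relation among them
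survives small perturbations and can therefore be differentiated. The theorem
is deduced in Section~\ref{sec:mn}. The size of the centre plays no role, so
that every crossed product of a nonabelian ordered group is covered.

The first step is an algebraic counterpart of a theorem of Mai, Speicher and
Yin \cite[Theorem~3.1 and Section~6]{MSY23} on operators with a dual system,
and the idea of pairing left and right null vectors of a linear matrix is taken
from there. Finding independent elements by Baire category is a classical
device; see Mycielski \cite{jM64}. The passage from a convex jump to a complete
skew field is that of \cite{FFS11}, and is proved again below.

In a last section, which is not needed for the main theorem, the same argument
is seen to give free fields of rank $2^{\aleph_0}$.

\section{Definitions and notation}

Rings have an identity element, and subfields of a skew field need not be
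commutative.

Let $C$ be a commutative field and let $X=\{x_i : i\in I\}$ be a set. An
$n\times n$ matrix over the free algebra $\fr{C}{X}$ is \emph{full} if it is
not the product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. The
\emph{free field} $\ff{C}{X}$, of \emph{rank} $|X|$, is the skew field obtained
from $\fr{C}{X}$ by universally inverting the full matrices
\cite[Theorem~7.5.13 and Corollary~7.5.14]{pC06}. Suppose that $C$ is a central
subfield of a skew field $D$ and that $d=(d_i)_{i\in I}$ is a family in $D$. If
the substitution $x_i\mapsto d_i$ takes every full matrix $A$ to an invertible
matrix $A(d)$, then it extends to an embedding of $C$-algebras
$\ff{C}{X}\rightarrow D$. We then say that $d$ \emph{freely generates a free
field over $C$}.

A \emph{valuation} on a skew field $E$ will be a map
$\nu\colon E\rightarrow\R\cup\{\infty\}$, taking the value $\infty$ exactly at
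$0$, with $\nu(ab)=\nu(a)+\nu(b)$ and $\nu(a+b)\geq\min\{\nu(a),\nu(b)\}$. We
write $|a|=2^{-\nu(a)}$. Topological terms refer to the metric $|a-b|$, for
which the field operations are continuous. The valuation is \emph{nontrivial}
if $0<|t|<1$ for some $t$; in that case $E$ has no isolated points.

Besides Baire's theorem, we shall use the following textbook facts (see
\cite[Chapter~4]{mB14} for the first and \cite{GW04} for the second).
\begin{enumerate}
  \item[(A)] If $R$ is a simple ring with centre $F$ and $R'$ is a simple
  $F$-algebra, then $R\otimes_F R'$ is simple and its centre is that of $R'$.
  \item[(B)] A polynomial ring in finitely many central indeterminates over a
  skew field is left and right noetherian. A left and right noetherian domain
  is a left and right Ore domain. A surjective endomorphism of a noetherian
  module is injective.
\end{enumerate}

\section{Free fields in skew fields with derivations}\label{sec:der}

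We begin with two standard consequences of (A) and (B). The first goes back to
Artin and Whaples \cite{AW43}. By an \emph{elementary operator} on a ring we
mean a map of the form $y\mapsto\sum_{j=1}^s a_jyb_j$.

\begin{lemma}\label{le:operator}
  Let $R$ be a simple ring with centre $k$ and let $\varphi(y)=\sum_j a_jyb_j$,
  where the $b_j\in R$ are linearly independent over $k$ and the $a_j\in R$ are
  not all zero. Then there are finitely many $p_l,p_l',q_l,q_l'\in R$ such that
  \begin{equation}\label{eq:identity}
    y=\sum_l p_l\,\varphi(q_lyq_l')\,p_l',\quad\text{for all $y\in R$.}
  \end{equation}
  In particular, $\varphi\neq 0$.
\end{lemma}

\begin{proof}
  The element $\xi=\sum_j a_j\otimes b_j$ of the simple ring
  $R\otimes_k R^{\op}$ is nonzero, so there is an equation
  $1=\sum_l(p_l\otimes p_l')\,\xi\,(q_l\otimes q_l')$. Let both sides act on
  $y$ by the rule $(a\otimes b)y=ayb$.
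\end{proof}

Any nonzero elementary operator on $R$ can be written as in the lemma, by
expressing its right-hand coefficients in a $k$-basis. It therefore satisfies
an equation of the form \eqref{eq:identity}.

\begin{lemma}\label{le:scalars}
  Let $L$ be a skew field with a central subfield $F$, let $k$ be a commutative
  field containing $F$ and let $R=L\otimes_F k$.
  \begin{enumerate}
    \item[(i)] If an $r\times s$ matrix over $R$ has a left inverse, then
    $r\geq s$.
    \item[(ii)] Suppose that $F$ is the centre of $L$ and that $L$ and $k$ are
    subfields of a skew field $D$ which centralize each other. Then
    multiplication embeds $R$ into $D$, and $R$ is a simple left and right Ore
    domain with centre $k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every finite subset of $R$ lies in a subring
  $T=L\otimes_F F[c_1,\dots,c_m]$, with $c_j\in k$, and $T$ is noetherian by
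  (B). In (i), the left inverse gives a surjection $T^r\rightarrow T^s$ for
  some such $T$. If $r<s$, composing it with the projection
  $T^s\rightarrow T^r$ contradicts (B). In (ii), $R$ is simple with centre $k$
  by (A), so $R\rightarrow D$ is injective. The subrings $T$ are then Ore
  domains, and hence so is $R$.
\end{proof}

The next result is our criterion for freeness. It should be compared with
\cite[Theorem~3.1]{MSY23}.

\begin{proposition}\label{prop:criterion}
  Let $D$ be a skew field, let $L$ be a subfield of $D$ with centre $F$ and let
  $d=(d_i)_{i\in I}$ be a family in $L$. Suppose that, for all $i\in I$ and
  $y\in L$, there is an $F$-linear derivation $\partial_{i,y}$ of $L$ with
  \begin{equation}\label{eq:values}
    \partial_{i,y}(d_i)=y\quad\text{and}\quad
    \partial_{i,y}(d_j)=0,\text{ for all $j\neq i$.}
  \end{equation}
  Then $d$ freely generates a free field over any central subfield $C$ of $D$.
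\end{proposition}

\begin{proof}
  The subfield $k$ generated by $F$ and $C$ is commutative and centralizes $L$.
  By Lemma~\ref{le:scalars}(ii), $R=L\otimes_F k$ is a simple Ore subring of
  $D$ with centre $k$. Each $\partial_{i,y}$ extends to the $k$-linear
  derivation $\partial_{i,y}\otimes 1$ of $R$, for which we keep the same name.
  Ranks of matrices over $R$ will be taken over its field of fractions in $D$.
  Left and right null vectors can be chosen over $R$, by clearing denominators.

  Let $A$ be a square matrix over $\fr{C}{X}$ which is invertible over
  $\ff{C}{X}$, and suppose that $A(d)$ is singular. Both properties are kept
  when $A$ is replaced by $A\oplus 1$ or is subjected to elementary operations
  over $\fr{C}{X}$. We can thus split any term $ab$ of degree at least $2$ into
  factors of smaller degree by Higman's trick \cite{gH40},
  $$
  \begin{pmatrix} f+ab&0\\0&1\end{pmatrix}\longrightarrow
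  \begin{pmatrix} f+ab&a\\0&1\end{pmatrix}\longrightarrow
  \begin{pmatrix} f&a\\-b&1\end{pmatrix}.
  $$
  So we may assume that the entries of $A$ have degree at most $1$. Let $n$ be
  its size.

  Take a nonzero column $v\in R^n$ with $A(d)v=0$. There is $P_2\in\GL_n(k)$
  such that $v=P_2\binom{w}{0}$, where the entries $w_1,\dots,w_s$ of $w$ are
  linearly independent over $k$ and $s\geq 1$. Row reduction of the first $s$
  columns of $AP_2$ gives $P_1\in\GL_n(k)$ with
  $$
  P_1AP_2=\begin{pmatrix} B&*\\0&*\end{pmatrix},
  $$
  where $B$ is an $r\times s$ matrix over $\fr{k}{X}$ whose rows are linearly
  independent over $k$. Write $B=B_0+\sum_i B_ix_i$, with coefficient matrices
  over $k$. Since $P_1AP_2$ is invertible over $\ff{C}{X}\otimes_C k$, the
  block $B$ has a left inverse over that ring, and $r\geq s$ by
  Lemma~\ref{le:scalars}(i). On the other hand, $B(d)w=0$, so the rank of
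  $B(d)$ is less than $s$. Hence $uB(d)=0$ for some nonzero row $u\in R^r$.

  Apply $\partial_{i,y}$ to $B(d)w=0$. This gives
  $B_iyw+B(d)\partial_{i,y}(w)=0$ and, after multiplication by $u$ on the left,
  $$
  \sum_{j=1}^s (uB_i)_j\,y\,w_j=0.
  $$
  This holds for all $y\in L$ and so, by $k$-linearity, for all $y\in R$. By
  Lemma~\ref{le:operator}, $uB_i=0$ for every $i\in I$, and then also
  $uB_0=uB(d)=0$. Expressing $u$ in a $k$-basis of $R$, we find a nonzero row
  $c\in k^r$ with $cB=0$. This contradicts the independence of the rows of $B$.
\end{proof}

\section{Free fields in complete skew fields}\label{sec:val}

We now look for families to which the criterion applies. In this section $E$ is
a skew field with a nontrivial valuation, and $Z$ is its centre.

Fix a subset $S$ of $E$. A \emph{rational expression} is a formal expression
built from $1$, the elements of $S$ and the variables $x_i$, $i\in I$, by
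finitely many subtractions, multiplications and inversions. It defines a
continuous function on an open, possibly empty, subset of the product space
$E^I$. The values at a point $d\in E^I$ of the expressions defined there make
up the subfield generated by $S$ and the $d_i$. Call $d$ \emph{generic over
$S$} if every rational expression which takes the value $0$ at $d$ vanishes on
a neighbourhood of $d$.

\begin{lemma}\label{le:baire}
  If $E$ is complete and $S$ is countable, then some $d\in E^{\N}$ is generic
  over $S$.
\end{lemma}

\begin{proof}
  For each of the countably many expressions $f$, the set $U_f$ where $f$ is
  defined and nonzero is open, so its boundary is nowhere dense. As $E^{\N}$ is
  completely metrizable, Baire's theorem gives a point $d$ on none of these
  boundaries. If $f(d)=0$, then $d$ is outside the closure of $U_f$, and so $f$
  vanishes near $d$.
\end{proof}

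\begin{lemma}\label{le:derivations}
  Suppose that $S$ is infinite and linearly independent over $Z$, that $I$ is
  infinite and that $d\in E^I$ is generic over $S$. Let $L$ be the subfield
  generated by $S$ and the $d_i$, and let $F$ be its centre. Then, for all
  $i\in I$ and $y\in L$, there is an $F$-linear derivation $\partial_{i,y}$ of
  $L$ satisfying \eqref{eq:values}.
\end{lemma}

\begin{proof}
  Fix $i$ and, for $y\in E$, let $d+ye_i$ be the point obtained by adding $y$
  to the $i$-th coordinate of $d$. If $f$ is an expression defined at $d$, then
  \begin{equation}\label{eq:taylor}
    f(d+ye_i)=f(d)+f'(y)+O(|y|^2),\quad\text{as $y\rightarrow 0$,}
  \end{equation}
  where $f'$ is an elementary operator on $E$ with coefficients in $L$. Indeed,
  take $x_i'(y)=y$, take $f'=0$ for the constants and the other variables, and
  proceed by induction with $(f-g)'=f'-g'$ and
  $$
  (fg)'(y)=f'(y)g(d)+f(d)g'(y),\qquad
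  (f^{-1})'(y)=-f(d)^{-1}f'(y)f(d)^{-1}.
  $$
  The estimate passes to products because elementary operators are $O(|y|)$,
  and to inverses because
  $(a+h)^{-1}=a^{-1}-a^{-1}ha^{-1}+(a^{-1}h)^2(a+h)^{-1}$.

  Suppose that $f(d)=0$. Since $d$ is generic, \eqref{eq:taylor} gives
  $f'(y)=O(|y|^2)$. If $f'$ were nonzero, \eqref{eq:identity} would give
  $y=O(|y|^2)$, which is impossible for a nontrivial valuation. So $f'=0$.
  Applying this to differences, we see that $f'$ always depends only on the
  value $f(d)$. Therefore, for each $y\in E$, the rule
  $\partial_{i,y}(f(d))=f'(y)$ defines a derivation $L\rightarrow E$ satisfying
  \eqref{eq:values}. It maps $L$ into $L$ when $y\in L$.

  It remains to show that $\partial_{i,y}(z)=0$ for $z\in F$ and $y\in L$.
  Choose a variable $x_j$ which is absent from some expression for $z$.
  Applying $\partial_{j,y}$ to $zd_j=d_jz$, we get $zy=yz$ for all $y\in E$.
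  Thus $F\subseteq Z$ and, since $S\subseteq L$, the dimension $[L:F]$ is
  infinite. Now a derivation of $L$ preserves the centre, so
  $y\mapsto\partial_{i,y}(z)$ is an elementary operator on $L$ with values in
  $F$. If it were nonzero, \eqref{eq:identity} would show that the finitely
  many elements $p_lp_l'$ span $L$ over $F$. Hence it is zero.
\end{proof}

\begin{theorem}\label{th:complete}
  Let $D$ be a skew field and let $Q\subseteq E$ be subfields of $D$. Suppose
  that $Q$ is infinite-dimensional over its own centre and that $E$ is complete
  with respect to a nontrivial valuation. Then some infinite sequence in $E$
  freely generates a free field over every central subfield of $D$.
\end{theorem}

\begin{proof}
  Take a countably infinite subset $S$ of $Q$ which is linearly independent
  over the centre $F_0$ of $Q$. If $k$ is the subfield generated by $F_0$ and
  $Z$, then $Q\otimes_{F_0}k$ embeds into $E$ by Lemma~\ref{le:scalars}(ii). So
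  $S$ is linearly independent over $k$, and hence over $Z$. Now apply
  Lemma~\ref{le:baire}, Lemma~\ref{le:derivations} and
  Proposition~\ref{prop:criterion}.
\end{proof}

The centre of a valued skew field $Q$ remains central in its completion
$\widehat{Q}$. So the case $D=E=\widehat{Q}$ gives \cite[Theorem~2.2]{FFS11},
with no condition on the size of the centre.

\section{Free fields in series rings of ordered groups}\label{sec:mn}

The notation of this section is that of \cite{FFS11}. Let $K$ be a skew field
and let $(G,<)$ be an ordered group. A crossed product $K[G;\sigma,\tau]$ is a
ring with a right $K$-basis $\{\bar{x} : x\in G\}$ in which
$\bar{x}\bar{y}=\overline{xy}\,\tau(x,y)$ and $a\bar{x}=\bar{x}a^{\sigma(x)}$
for $a\in K$; here $\tau(x,y)\in K^{\times}$ and $\sigma(x)$ is an automorphism
of $K$. Under the same rules, the series $f=\sum_{x\in G}\bar{x}a_x$ with
well-ordered support can be multiplied term by term, each coefficient of a
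product being a finite sum. They form the \emph{Malcev-Neumann series ring}
$K((G;\sigma,\tau,<))$, which is a skew field \cite{aM48,bN49}. The map
$\omega(f)=\min\supp f$ is a homomorphism from its multiplicative group onto
$G$. For a subgroup $H$ of $G$, the series supported in $H$ form the subfield
$K((H;\sigma,\tau,<))$, and $K(H;\sigma,\tau)$ stands for the subfield
generated by those among them that have finite support.

A \emph{convex jump} of $G$ is a pair $N\subsetneq H$ of convex subgroups with
no other convex subgroup between them. Every $x\neq 1$ lies in $H\setminus N$
for some convex jump $(N,H)$. By H\"older's theorem, each convex jump comes
with an order-preserving homomorphism $\pi\colon H\rightarrow\R$ with kernel
$N$ (see \cite{lF63}), and then $\nu=\pi\omega$ is a nontrivial valuation on
$K((H;\sigma,\tau,<))$. The following observation is \cite[Lemma~3.2]{FFS11}.

\begin{lemma}\label{le:series}
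  The skew field $K((H;\sigma,\tau,<))$ is complete with respect to $\nu$.
\end{lemma}

\begin{proof}
  We have $\nu(f-g)>m$ exactly when $f$ and $g$ have the same coefficients on
  $H_m=\{x\in H : \pi(x)\leq m\}$. So, for a Cauchy sequence $(f_n)$, there is
  a formal series $f$ which agrees on each $H_m$ with $f_n$ for all large $n$.
  A decreasing sequence in $\supp f$ stays in some $H_m$, hence in the support
  of some $f_n$, and must terminate. Thus $\supp f$ is well-ordered, and
  $f_n\rightarrow f$.
\end{proof}

We arrive at the main theorem. It is \cite[Theorem~3.3]{FFS11} without the
assumption that the centre of $K(H;\sigma,\tau)$ be infinite.

\begin{theorem}\label{th:main}
  Let $K[G;\sigma,\tau]$ be a crossed product of an ordered group $(G,<)$ over
  a skew field $K$ and let $D=K((G;\sigma,\tau,<))$. Suppose that, for some
  convex jump $(N,H)$ of $G$, the skew field $K(H;\sigma,\tau)$ is
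  infinite-dimensional over its centre. Let $C$ be the centre of
  $K(G;\sigma,\tau)$, or any central subfield of $D$. Then $D$ contains a free
  field $\ff{C}{X}$ on a countably infinite set $X$.
\end{theorem}

\begin{proof}
  A central element of $K(G;\sigma,\tau)$ commutes with every monomial
  $\bar{x}a$ and hence, products being computed term by term, with every
  series. So $C$ is central in $D$ in either case. In view of
  Lemma~\ref{le:series}, Theorem~\ref{th:complete} applies with
  $Q=K(H;\sigma,\tau)$ and $E=K((H;\sigma,\tau,<))$.
\end{proof}

The next consequence was obtained in \cite[Corollary~3.4]{FFS11} for group
rings in which $K$ has an infinite centre or $G$ has a nontrivial centre.

\begin{corollary}
  The conclusion of Theorem~\ref{th:main} holds for every crossed product of a
  nonabelian ordered group over a skew field.
\end{corollary}

\begin{proof}
  Take $x,y>1$ in $G$ with $xy\neq yx$ and a convex jump $(N,H)$ with
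  $\max\{x,y\}\in H$, so that $x,y\in H$. It suffices to show that the powers
  of $\bar{x}$ are linearly independent over the centre of $K(H;\sigma,\tau)$.
  In a dependence relation, $\omega$ would take the same value on two nonzero
  terms $\bar{x}^mc$ and $\bar{x}^nc'$, with $m>n$. Then
  $x^{m-n}=\omega(c'c^{-1})$ would commute with $y=\omega(\bar{y})$. But
  $yxy^{-1}\neq x$, and the map $g\mapsto g^{m-n}$ is strictly increasing on
  $G$.
\end{proof}

\section{Free fields of the rank of the continuum}

The index set had to be countable only in Lemma~\ref{le:baire}. Mycielski's
construction \cite{jM64} can be used in its place.

\begin{theorem}
  In Theorems~\ref{th:complete} and~\ref{th:main}, the free field can be taken
  of rank $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
  All that is needed is a family in $E$, indexed by $I=\{0,1\}^{\N}$, which is
  generic over the countable set $S$. List the rational expressions in
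  $x_1,x_2,\dots$ as $f_m(x_1,\dots,x_{n_m})$, $m\geq 1$, and let
  $Y_m\subseteq E^{n_m}$ be the boundary of the open set where $f_m$ is defined
  and nonzero. By induction on $l$, choose nonempty open sets $V_w\subseteq E$
  of diameter at most $2^{-l}$, one for each binary word $w$ of length $l$, so
  that
  \begin{enumerate}
    \item[(i)] $V_{w0}$ and $V_{w1}$ have disjoint closures contained in $V_w$;
    \item[(ii)] $V_{w_1}\times\dots\times V_{w_{n_m}}$ misses $Y_m$ whenever
    $m\leq l$ and $w_1,\dots,w_{n_m}$ are distinct words of length $l$.
  \end{enumerate}
  Condition (i) can be met because $E$ has no isolated points. At each level,
  (ii) consists of finitely many requirements, each of which is met by
  shrinking the sets involved, since $Y_m$ is nowhere dense. For $i\in I$,
  completeness gives a point $d_i$ lying in $V_w$ for every initial segment $w$
  of $i$. By (ii), no tuple $(d_{i_1},\dots,d_{i_{n_m}})$ with distinct indices
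  lies in $Y_m$. As in Lemma~\ref{le:baire}, it follows that $(d_i)_{i\in I}$
  is generic.
\end{proof}

Larger ranks are obtained in \cite[Theorem~6.4]{FFS11} for groups with long
chains of convex subgroups. We have not treated that result, nor Chiba's
theorem for free rings with noncentral coefficients.

\begin{thebibliography}{99}

\bibitem{sA65}
  \textsc{S. A. Amitsur},
  Generalized polynomial identities and pivotal monomials,
  \textit{Trans. Amer. Math. Soc.}~\textbf{114} (1965), 210--226.

\bibitem{AW43}
  \textsc{E. Artin and G. Whaples},
  The theory of simple rings,
  \textit{Amer. J. Math.}~\textbf{65} (1943), 87--107.

\bibitem{mB14}
  \textsc{M. Bre\v{s}ar},
  \textit{Introduction to Noncommutative Algebra},
  Springer, Cham, 2014.

\bibitem{kC03}
  \textsc{K. Chiba},
  Free fields in complete skew fields and their valuations,
  \textit{J. Algebra}~\textbf{263} (2003), 75--87.

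\bibitem{pC95}
  \textsc{P. M. Cohn},
  \textit{Skew Fields. Theory of General Division Rings},
  Cambridge University Press, Cambridge, 1995.

\bibitem{pC06}
  \textsc{P. M. Cohn},
  \textit{Free Ideal Rings and Localization in General Rings},
  Cambridge University Press, Cambridge, 2006.

\bibitem{FF08}
  \textsc{V. O. Ferreira and \'E. Z. Fornaroli},
  Free fields in skew fields,
  arXiv:0805.4185 (2008).

\bibitem{FFS11}
  \textsc{V. O. Ferreira, \'E. Z. Fornaroli and J. S\'anchez},
  Free fields in Malcev-Neumann series rings,
  arXiv:1108.3311 (2011).

\bibitem{lF63}
  \textsc{L. Fuchs},
  \textit{Partially Ordered Algebraic Systems},
  Pergamon Press, Oxford, 1963.

\bibitem{GW04}
  \textsc{K. R. Goodearl and R. B. Warfield, Jr.},
  \textit{An Introduction to Noncommutative Noetherian Rings},
  2nd. Ed., Cambridge University Press, Cambridge, 2004.

\bibitem{gH40}
  \textsc{G. Higman},
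  The units of group-rings,
  \textit{Proc. London Math. Soc. (2)}~\textbf{46} (1940), 231--248.

\bibitem{jL74}
  \textsc{J. Lewin},
  Fields of fractions for group algebras of free groups,
  \textit{Trans. Amer. Math. Soc.}~\textbf{192} (1974), 339--346.

\bibitem{MSY23}
  \textsc{T. Mai, R. Speicher and S. Yin},
  The free field: realization via unbounded operators and Atiyah property,
  \textit{J. Funct. Anal.}~\textbf{285} (2023), 110016; arXiv:1905.08187.

\bibitem{aM48}
  \textsc{A. I. Malcev},
  On the embedding of group algebras in division algebras,
  \textit{Doklady Akad. Nauk SSSR (N.S.)}~\textbf{60} (1948), 1499--1501.

\bibitem{jM64}
  \textsc{J. Mycielski},
  Independent sets in topological algebras,
  \textit{Fund. Math.}~\textbf{55} (1964), 139--147.

\bibitem{bN49}
  \textsc{B. H. Neumann},
  On ordered division rings,
  \textit{Trans. Amer. Math. Soc.}~\textbf{66} (1949), 202--252.

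\end{thebibliography}
\end{document}
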